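\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

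\title[A quantum particle in a cloud chamber]{A non-perturbative analysis, uniform in time, for a quantum particle in a cloud chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact dynamics of the cloud chamber model of Dell'Antonio, Figari and Teta, in which an $\alpha$-particle emitted as a spherical wave of small wavelength $\ve$ interacts with one-electron atoms. We prove that the probability of ionizing a set of atoms seen from the source under an angle $\vartheta$ is at most $C_n\ve^2(1+\vartheta/\ve)^{-n}$, for every $n$ and uniformly in time. The coupling constant is arbitrary and the number of atoms may diverge as $\ve\to0$. For any fixed number of aligned atoms we compute the leading term, to all orders in the coupling. It shows that the prefactor and the angular scale in the estimate are optimal.
\end{abstract}

\maketitle

\section{Introduction}

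Semiclassical analysis explains why a quantum state concentrated near a classical orbit follows that orbit. It is less clear how an orbit can appear when the initial state does not single out any. The environment must then be included in the description, and one faces a many-body problem in which rigorous results are rare.

A basic example is the cloud chamber. The $\alpha$-particle leaves the source as a spherical wave, and yet the atoms that it ionizes lie on a straight line. Mott \cite{Mo} explained this in 1929 by arguing, in second order stationary perturbation theory, that two atoms are unlikely to be both ionized unless they are aligned with the source. We refer to \cite{FT} for the history.

Dell'Antonio, Figari and Teta gave a rigorous time-dependent version of the argument, first in dimension one \cite{DFT1} and then in dimension three \cite{DFT}. Their theorems concern two atoms, a fixed time and the Dyson series truncated at second order. In \cite[remark 3.1]{DFT} they ask for a non-perturbative estimate, uniform in time, and for the behavior of the leading term at all orders. Recchia and Teta \cite{RT} control the exact evolution up to an error $O(\ve^3)$ in norm, at fixed time, for finitely many harmonic oscillators in distinct directions and a coupling weaker by a factor $\ve$. In a different approach \cite{BBFF,BFF}, the atoms are replaced by repeated approximate position measurements.

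Here we answer both questions of \cite{DFT}. We do not expand in the coupling constant. The main difficulty is that an ejected electron is about as fast as the $\alpha$-particle and can even be captured by it, so that the interaction need not ever stop. We handle this with almost monotone observables built from convex functions. Such observables come from the work of Graf on the charge transfer model \cite{Gr} and from $N$-body scattering theory (\cite{Gr2}, \cite{Yaf}, \cite{DG}). In the charge transfer model the heavy particles move on prescribed lines. For regular potentials, asymptotic completeness and boundedness of the energy in that model go back to \cite{Yaj}, \cite{Gr}, \cite{Wu}, and higher Sobolev norms are treated in \cite{Ca}. Our task is to control the recoil of a quantum heavy particle through several collisions, uniformly in its mass and in time.

\section{Description of the model}

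We take the model of \cite{DFT}, with $N$ atoms in place of two. The $\alpha$-particle has mass $M$, initial speed $v_0$ and position $R\in\R^3$. The $j$-th atom is an electron of mass $m_e$ bound to a fixed center $a_j$, and $y_j$ is its position relative to $a_j$. We choose units with $\hbar=m_e=v_0=1$ and put $\ve=m_e/M\in(0,1]$. The Hamiltonian in $L^2(\R^{3+3N})$ is
\begin{equation}\label{H}
H=-\frac{\ve}{2}\Delta_R+\sum_{j=1}^N\big(h_j+\lambda V(R-a_j-y_j)\big).
\end{equation}
Here $\lambda\in\R$, $V$ is a real Schwartz function, and $h_j$ is a copy of an operator $h$ in $L^2(\R^3)$. Given $\gamma>0$, the operator $h-\frac1{2\gamma^2}$ is one of the following:
\begin{itemize}
\item[(P)] $-\frac12\Delta$ with the point interaction at the origin whose bound state is proportional to $e^{-|y|/\gamma}/|y|$ (see \cite{AGHH});
\item[(C)] the Coulomb Hamiltonian $-\frac12\Delta-(\gamma|y|)^{-1}$.
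\end{itemize}
In both cases $h\ge0$ and $h\zeta=0$, where the normalized ground state $\zeta$ decays exponentially. Away from the origin $h$ acts as $-\frac12\Delta+W$, with $W$ constant or Coulombic. Multiplication by a function in $C_b^\infty(\R^3)$ vanishing near the origin is bounded from $D(h)$ to $H^2$ and from $H^2$ to $D(h)$.

The initial state is
\begin{equation}\label{in}
\Psi_0=\frac{\mathcal N}{\ve}\,f(R)\int_{S^2}du\,e^{iu\cdot R/\ve}\ \prod_{j=1}^N\zeta(y_j),\qquad f(R)=e^{-|R|^2/2\gamma^2}.
\end{equation}
The normalization factor satisfies $\mathcal N^2\to(16\pi^{7/2}\gamma)^{-1}$ as $\ve\to0$.

We keep $\gamma,\lambda,V$ fixed. On the centers we assume, for some fixed $c_0,\delta,N_0>0$, that
\begin{gather}
c_0\le\ve|a_j|\le c_0^{-1}\quad\text{for all }j,\label{A1}\\
\#\{j:\ d_j(u)\le\ve^{-\delta}\}\le N_0\quad\text{for all }u\in S^2,\qquad d_j(u)=\operatorname{dist}(a_j,\R_+u).\label{A2}
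\end{gather}
Thus $\hbar/(Mv_0\gamma)$, $\gamma/|a_j|$, $m_e/M$ and $\lambda/(Mv_0^2)$ are all of order $\ve$, which is the regime of \cite{DFT}. Condition \eqref{A2} is automatic when $N$ is fixed. In general it says that the vapour is dilute, and integration over $u$ shows that it implies $N\le C\ve^{-2}$.

We write $\hat a_j=a_j/|a_j|$, $\jb{x}=(1+|x|^2)^{1/2}$, $p_j=-i\nabla_{y_j}$ and $\Re A=\frac12(A+A^*)$. Scalar products are antilinear in the first argument. We denote by $\Pi_j$ the projection on $\zeta$ in the variable $y_j$, and set $Q_j=1-\Pi_j$ and $Q_J=\prod_{j\in J}Q_j$. Constants $C,c>0$ may depend on $\gamma,\lambda,V,c_0,\delta,N_0$ and on the exponents in the estimate. They never depend on $\ve$, on time, on $u$, on $N$ or on the centers.

\section{Result}

Let $\Psi(t)=e^{-itH}\Psi_0$. For a nonempty set $J\subset\{1,\dots,N\}$ we define
\[
\cP_J(t)=\|Q_J\Psi(t)\|^2,\qquad \vartheta_J=\max_{j,l\in J}|\hat a_j-\hat a_l|.
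\]
In case (P), $\cP_J(t)$ is the probability that all the atoms in $J$ are ionized. In case (C) it also counts excited bound states, so it dominates that probability.

\begin{theorem}\label{T1}
Assume \emph{(P)} or \emph{(C)}, and \eqref{A1}, \eqref{A2}. For every $n$ there is $C_n$ such that, for all $J$,
\begin{equation}\label{te1}
\sup_{t\ge0}\cP_J(t)\le C_n\,\ve^2\Big(1+\frac{\vartheta_J}{\ve}\Big)^{-n}.
\end{equation}
Moreover, for every $\delta'>0$,
\begin{equation}\label{frozen}
|\cP_J(t)-\cP_J(t')|\le C_{n,\delta'}\,\ve^n\qquad\text{if }\ t,t'\ge(1+\delta')\max_j|a_j|.
\end{equation}
\end{theorem}

The leading term for aligned atoms is expressed through the amplitude of a single collision. Consider case (P), let $e=(0,0,1)$ and identify $\R^2$ with $e^\perp$. Let $\cB$ be the span of the eigenfunctions of
\[
h'=-\tfrac12\Delta_z+\tfrac1{2\gamma^2}+\lambda V(-z).
\]
This space, possibly trivial, describes an electron bound to the $\alpha$-particle. For $x\in\R^3$ and $(\alpha,\beta)\in\cE=L^2(\R^3)\oplus\cB$ put
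\begin{equation}\label{I}
\big(I(t,x)(\alpha,\beta)\big)(y)=(e^{-ith}\alpha)(y)+e^{i(e\cdot y-t/2)}(e^{-ith'}\beta)(y-x-te).
\end{equation}
Let $\phi_x(t)$ be the solution of
\begin{equation}\label{ct}
i\partial_t\phi=\big(h+\lambda V(x+te-y)\big)\phi
\end{equation}
which tends to $\zeta$ as $t\to-\infty$. By lemma \ref{AC} below there is a unique unit vector $S(x)=(\alpha,\beta)\in\cE$ with $\|\phi_x(t)-I(t,x)S(x)\|\to0$ as $t\to+\infty$. The ionization amplitude is
\[
A(x)=(\alpha-\jb{\zeta,\alpha}\zeta,\ \beta).
\]
Its norm decays rapidly in $x\in\R^2$.

\begin{theorem}\label{T2}
Assume \emph{(P)} and fix $N$. Let $a_j=a_j^\perp+T_je$, where $a_j^\perp\in\R^2$, $a_j^\perp\to c_j$ and $\ve T_j\to\mb_j$ as $\ve\to0$, with $0<\mb_1<\dots<\mb_N$. Then for every $\mb>\mb_N$
\begin{equation}\label{te2}
\lim_{\ve\to0}\ \sup_{t\ge\mb/\ve}\Big|\ve^{-2}\cP_{\{1,\dots,N\}}(t)-\frac{\Sigma}{4\pi\mb_1^2}\Big|=0,
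\qquad \Sigma=\big\|\mathcal A\,e^{i|x|^2/2\mb_1}\big\|^2_{L^2(\R^2;\cE^{\otimes N})},
\end{equation}
where
\[
\mathcal A=A_N\,e^{\frac i2(\mb_N-\mb_{N-1})\Delta}A_{N-1}\cdots A_2\,e^{\frac i2(\mb_2-\mb_1)\Delta}A_1,
\]
$\Delta$ is the Laplacian in $\R^2$, and $(A_j\Theta)(x)=\Theta(x)\otimes A(x-c_j)$.

Suppose in addition that $V\ne0$ extends holomorphically to a strip $|\Im x|<c$ and decays exponentially there (a Gaussian, for instance). Then, for all $\lambda$ outside a discrete subset of $\R$, one has $\Sigma>0$ for every choice of $N$, $\mb_j$, $c_j$.
\end{theorem}

\begin{remark}
Sum \eqref{te1} over the at most $C\ve^{-4}$ pairs of atoms. For any $p<1$ and at any time, outside an event of probability $O(\ve^\infty)$, all the ionized atoms lie in one cone of aperture $\ve^p$ with apex in the source. The condition $|a_1|<|a_2|$ of \cite{DFT} is not needed. By theorem \ref{T2}, neither the factor $\ve^2$ nor the scale $\vartheta_J\sim\ve$ in \eqref{te1} can be improved.
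\end{remark}

\begin{remark}
For $N=1$, $\Sigma$ is the ionization cross section. The factor $\ve^2$ is paid only once, since further aligned atoms change only the constant. That constant contains the exact amplitude $A$ and not just its Born approximation, so the higher orders in $\lambda$ carry no additional power of $\ve$. We prove theorem \ref{T2} only in case (P), and we do not obtain a rate of convergence.
\end{remark}

The proofs start from the decomposition
\begin{equation}\label{dec}
\Psi(t,R,y)=\frac{\mathcal N}{\ve}\int_{S^2}du\;e^{i(u\cdot R-t/2)/\ve}\,\Phi_u(t,R-tu,y).
\end{equation}
With $x=R-tu$ and $P=-i\nabla_x$, the function $\Phi_u$ solves $i\partial_t\Phi_u=H(t)\Phi_u$, $\Phi_u(0)=f\otimes\zeta^{\otimes N}$, where
\begin{equation}\label{Ht}
H(t)=\frac\ve2P^2+\sum_j\big(h_j+V_j(t)\big),\qquad V_j(t)=\lambda V(x+tu-a_j-y_j).
\end{equation}
In section 4 we show that $\Phi_u$ stays in the region $|x|\lesssim\jb{\ve t}$ up to times $\ve^{-\nu}$, for any $\nu$. In section 5 we show that the ionization probabilities hardly change afterwards, and we prove theorem \ref{T1}. Section 6 contains the proof of theorem \ref{T2}. Two auxiliary lemmas are proved in the appendix.

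\section{Estimate of a single wave packet}

We fix $u\in S^2$ and write $\Phi=\Phi_u$, $d_j=d_j(u)$. Since $V$ and $\zeta$ decay rapidly, for every $l$
\begin{equation}\label{VPi}
\|V_j\Pi_j\vp\|\le C\|\jb{x+tu-a_j}^{-l}\vp\|\le C\jb{tu-a_j}^{-l}\|\jb x^l\vp\|,
\end{equation}
and the same holds for the derivatives of $V_j$.

Choose unit vectors $e_1,e_2,e_3\perp u$ with sum zero and put $w_i=u+e_i$. The $w_i$ form a basis, with $|w_i|=\sqrt2$, $w_i\cdot u=1$ and $\sum w_i=3u$. Define
\[
t_j=\max\{1,\,w_1\cdot a_j,\,w_2\cdot a_j,\,w_3\cdot a_j\}\le C/\ve,\qquad t_0=1.
\]
Then
\begin{equation}\label{geo}
w_i\cdot(tu-a_j)\ge t-t_j\ \text{ for all }t,\qquad \jb{tu-a_j}\ge c\jb{t_j-t}\ \text{ for }0\le t\le t_j .
\end{equation}
We call an atom \emph{near} if $d_j\le\ve^{-\delta}$ and \emph{far} otherwise. We label the near atoms $1,\dots,N'$, with $N'\le N_0$, so that $t_1\le\dots\le t_{N'}$. Put $K=\sum_{j\le N'}h_j$ and $\|\vp\|_s=\|(1+K)^{s/2}\vp\|$.

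Take a real $\kappa\in C_c^\infty(\R^3)$ with $\kappa(\xi)=|\xi|^2/2$ for $|\xi|\le1$. Take a smooth real $\sigma$ with $\sigma(t)=0$ for $t\le\frac12$ and $\sigma(t)=1$ for $t\ge1$. For $0\le k\le N'$ let
\[
H_k(t)=\kappa(\sqrt\ve P)+K+\sigma(t)\sum_{j\le k}V_j(t),\qquad L=i\partial_t-H_k(t),
\]
and let $\Phi^k$ solve $L\Phi^k=0$, $\Phi^k(0)=\Phi(0)$. In the state $\Phi^k$ the atoms $j>k$ remain in the ground state.

Because $h$ is singular, we differentiate in $y_j$ only away from the origin. An \emph{admissible field} is a component of $\chi(y_j)\nabla_{y_j}$, where $j\le N'$ and $\chi\in C_b^\infty$ vanishes near the origin. The symbol $|\vp|_l$ stands for a finite sum of norms $\|\Gamma\vp\|$, each $\Gamma$ being a product of at most $l$ admissible fields. In an inequality the sum on the left is arbitrary and the one on the right is chosen accordingly. We also put
\[
\mathsf N_n(\vp,t)=\sum_{a+|\alpha|+|\beta|\le n}\|x^\alpha P^\beta\partial_t^a\vp(t)\|.
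\]
The following rough bounds are proved in the appendix.

\begin{lemma}\label{rough}
\emph{(a)} One has $|\vp|_1\le C\|\vp\|_1$ and, for $\vp\in D(K)$, $|\vp|_{l+2}\le C(\|\vp\|+|K\vp|_l)$.

\noindent\emph{(b)} If $L\vp=G$ and $\vp$ vanishes near $t=0$, then $\mathsf N_n(\vp,t)\le C\int_0^t\jb{t-r}^n\mathsf N_n(G,r)\,dr$.

\noindent\emph{(c)} All the functions $\Gamma x^\alpha P^\beta\Phi^k$ are smooth in $t$ with values in $D(K)$. For $t\ge s$ and $n=a+|\alpha|+|\beta|+l$,
\[
|x^\alpha P^\beta\partial_t^a\Phi^k(t)|_l\le C\jb{t-s}^{a+|\beta|+l}\jb{\sqrt\ve(t-s)}^{|\alpha|}\,\mathsf N_n(\Phi^k,s).
\]
\end{lemma}

The main point is that the momentum in fact does not grow.

\begin{proposition}\label{mom}
For all $n,\nu\ge1$, $k\le N'$ and $0\le t\le\ve^{-\nu}$,
\begin{equation}\label{moments}
\|\jb P^n\Phi^k(t)\|+\|\partial_t^n\Phi^k(t)\|\le C,\qquad\|\jb x^n\Phi^k(t)\|\le C\jb{\ve t}^n .
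\end{equation}
\end{proposition}

\begin{proof}
The second bound follows from the first. Indeed $|\nabla\kappa(\xi)|\le C|\xi|$, so the usual interpolation inequality gives
\[
\frac d{dt}\|x_i^n\Phi^k\|\le\|[\kappa(\sqrt\ve P),x_i^n]\Phi^k\|\le C\ve\,\|\jb x^n\Phi^k\|^{1-1/n}\|\jb P^n\Phi^k\|^{1/n}.
\]
Also, \eqref{moments} for all $n$ implies $\mathsf N_n(\Phi^k,t)\le C$ for $t\le C/\ve$. To see this, multiply by a cutoff on a unit time interval, and recall that the Schwartz seminorms of a function of $(t,x)$ are controlled by its pure moments and pure derivatives in $L^2$.

We use induction on $k$. The case $k=0$ is explicit.

\step{Step 1: before the collision.} We have $L(\Phi^k-\Phi^{k-1})=\sigma V_k\Pi_k\Phi^{k-1}=:G$. By \eqref{VPi}, \eqref{geo} and the inductive hypothesis, $\mathsf N_n(G,r)\le C\jb{t_k-r}^{-n-2}$ for $r\le t_k$. Lemma \ref{rough}(b) yields
\begin{equation}\label{before}
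\mathsf N_n(\Phi^k,t)\le C\qquad(0\le t\le t_k).
\end{equation}

\step{Step 2: the observables.} From now on $t_k\le t\le\ve^{-\nu}$ and $\tau=t-t_k+1$. Fix $g\in C^\infty(\R)$ with $g=0$ on $(-\infty,\frac14]$, $g''>0$ on $(\frac14,\frac12)$ and $g'=1$ on $[\frac12,\infty)$. For $i\le3$ and $j\le k$ put
\begin{equation}\label{Bij}
\begin{gathered}
s_{ij}=w_i\cdot y_j/\tau,\qquad \pi_{ij}=w_i\cdot p_j-s_{ij},\\
B_{ij}=g(s_{ij})+\Re\big(g'(s_{ij})\pi_{ij}\big),\qquad \cD_{ij}=\tau^{-1}\pi_{ij}\,g''(s_{ij})\,\pi_{ij}\ge0 .
\end{gathered}
\end{equation}
The coefficients of $B_{ij}$ and $\tau\cD_{ij}$ are bounded and supported in $|y_j|\ge\tau/6$, and each derivative in $t$ or $y_j$ gains a factor $\tau^{-1}$. With $D_0=\partial_t+i[p_j^2/2,\cdot\,]$, a direct computation gives
\begin{equation}\label{D0}
B_{ij}=D_0\big(\tau g(s_{ij})\big),\qquad D_0B_{ij}=\cD_{ij}-\tfrac14|w_i|^4\tau^{-3}g^{(4)}(s_{ij}).
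\end{equation}
Let $B_i=\sum_jB_{ij}$, $\cD_i=\sum_j\cD_{ij}$, $B=\frac13\sum_iB_i$, $\cD=\frac13\sum_i\cD_i$, and
\[
Y_i=w_i\cdot P+B_i,\qquad Z=i\partial_t-B+C_0,\qquad \cK=Z-L=H_k-B+C_0 .
\]
By lemma \ref{rough}(a) we can choose $C_0$ so that
\[
K-B+C_0\ge\tfrac12(1+K)+\|\kappa\|_\infty+N_0\|\lambda V\|_\infty .
\]
In particular $\cK\ge\frac12(1+K)$. Using \eqref{D0}, and $\partial_tV_j=\frac13\sum_iw_i\cdot\nabla_xV_j$, we find
\begin{equation}\label{comm0}
\begin{aligned}
-i[L,Y_i]&=\cD_i-\sum_{j\le k}\Big(\frac{g^{(4)}(s_{ij})}{\tau^3}+g'(s_{ij})\,w_i\cdot\nabla W(y_j)+\big(1-g'(s_{ij})\big)w_i\cdot\nabla_xV_j\Big),\\
[L,Z]&=-\tfrac13\sum_i[L,Y_i].
\end{aligned}
\end{equation}
Where $g'(s_{ij})\ne1$, \eqref{geo} shows that the argument of $V_j$ satisfies
\begin{equation}\label{sep}
w_i\cdot(x+tu-a_j-y_j)\ge\tau/2-1-\sqrt2\,|x|.
\end{equation}

Call \emph{remainder} a finite sum of operators of the following two types:
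\begin{itemize}
\item[(i)] $\tau^{-2}$ times a differential operator of order at most two in one $y_j$, with coefficients depending on $(t,y_j)$, supported in $|y_j|\ge\frac16$ and bounded with all their derivatives;
\item[(ii)] a function of $(t,x,y)$ which is $O((\jb x/\tau)^l)$ for every $l\ge0$, together with all its derivatives.
\end{itemize}
The commutator of $Z$ or $Y_i$ with a remainder, or with any $\cD_{i'}$, is a remainder. By \eqref{comm0} and \eqref{sep},
\begin{equation}\label{comm}
[L,Y_i]=i\cD_i+\text{remainder},\qquad[L,Z]=-i\cD+\text{remainder}.
\end{equation}

Fix one of the $Y_i$ and put $\vp_{m,n}=Z^mY_i^n\Phi^k$. By \eqref{before} and lemma \ref{rough}(c), $\|\jb x^l\vp_{m,n}\|\le C\tau^{m+n}\jb{\sqrt\ve\tau}^l$. Since $\tau\le\ve^{-\nu}$, we have $\jb{\sqrt\ve\tau}/\tau\le2\tau^{-1/(2\nu)}$. Hence, for $l$ large and for any remainder $\mathcal S$,
\begin{equation}\label{rem}
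\|(\jb x/\tau)^l\vp_{m,n}\|\le C\tau^{-2},\qquad\|\mathcal S\vp_{m,n}\|_{-1}\le C\tau^{-2}(1+\|\vp_{m,n}\|_1).
\end{equation}

\step{Step 3: the energy estimate.} We claim that for all $m,n\ge0$
\begin{equation}\label{energy}
\sup_t\|\vp_{m,n}\|_1^2+\int_{t_k}^{\ve^{-\nu}}\jb{\vp_{m,n},\cD\vp_{m,n}}\,dt\le C .
\end{equation}
We use induction on $n$ and, for given $n$, on $m$. Put $\vp=\vp_{m,n}$ and $G=L\vp$. By \eqref{comm},
\begin{align}
G&=-im\,\cD\vp_{m-1,n}+in\,\cD_i\vp_{m,n-1}+\textstyle\sum\mathcal S\vp_{m',n'},\label{G}\\
ZG&=-im\,\cD\vp+in\,\cD_i\vp_{m+1,n-1}+\textstyle\sum\mathcal S\vp_{m',n'},\label{ZG}
\end{align}
with various remainders $\mathcal S$. In \eqref{G} the sum runs over $m'\le m$, $n'\le n$, $(m',n')\ne(m,n)$. In \eqref{ZG} it contains only $\vp$ and vectors already estimated.

Write $D=\partial_t+i[H_k,\cdot\,]$. From $\cK\vp=Z\vp-G$ and the symmetry of $B$ we get
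\[
\frac d{dt}\jb{\vp,\cK\vp}=\jb{\vp,(D\cK)\vp}+2\Im\jb{Z\vp,G},\qquad
\frac d{dt}\jb{\vp,G}=i\jb{Z\vp,G}-i\jb{\vp,ZG}.
\]
Therefore $E=\jb{\vp,\cK\vp}+2\Re\jb{\vp,G}+C_1$ satisfies
\[
\frac{dE}{dt}=\jb{\vp,(D\cK)\vp}+2\Im\jb{\vp,ZG}.
\]
By induction $\|G\|_{-1}\le C$, so $E\ge1+\frac14\|\vp\|_1^2$ if $C_1$ is large. Moreover $D\cK=-i[L,Z]=-\cD+\text{remainder}$. Using \eqref{ZG}, \eqref{rem}, $0\le\cD_i\le3\cD$ and the Schwarz inequality, we obtain
\[
\frac{dE}{dt}\le-\big(2m+\tfrac12\big)\jb{\vp,\cD\vp}+Cn\jb{\vp_{m+1,n-1},\cD\vp_{m+1,n-1}}+C\tau^{-2}E .
\]
The middle term has a bounded integral by induction, and $E(t_k)\le C$ by \eqref{before} and lemma \ref{rough}. Gronwall's lemma proves \eqref{energy}.

\step{Step 4: conclusion.} We have
\[
K\vp_{m,n}=\vp_{m+1,n}+(B-C_0+K-H_k)\vp_{m,n}-G .
\]
By lemma \ref{rough}(a) and \eqref{G},
\[
|\vp_{m,n}|_{l+2}\le C\Big(|\vp_{m+1,n}|_l+|\vp_{m,n}|_{l+1}+\sum_{m'+n'<m+n}|\vp_{m',n'}|_{l+2}\Big).
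\]
Starting from \eqref{energy}, induction on $l$ and, for given $l$, on $m+n$ shows that every $|\vp_{m,n}|_l$ is bounded. Now expand $(w_i\cdot P)^nZ^m=Z^m(Y_i-B_i)^n$ and $(i\partial_t)^m=(Z+B-C_0)^m$, and move $Z$ to the right of the factors $B_i$ and $B$. Since $Y_i$ commutes with $B_i$, only products of admissible fields with bounded coefficients, applied to the $\vp_{m',n'}$, appear. This proves \eqref{moments}. Together with \eqref{G} and \eqref{rem} it also gives
\begin{equation}\label{extra}
\|\jb P^nZ^m\Phi^k\|\le C,\qquad\|LZ^m\Phi^k\|\le C\tau^{-1},
\end{equation}
which we record for the next section.
\end{proof}

We can now return to the true dynamics.

\begin{proposition}\label{true}
For all $n,\nu$, all $j$ and $0\le t\le\ve^{-\nu}$,
\[
\|\Phi(t)-\Phi^{N'}(t)\|\le C\ve^n,\qquad\|Q_j\Phi(t)\|\le C\jb{d_j}^{-n}.
\]
\end{proposition}

\begin{proof}
The vector $Q_j\Phi^{N'}$ vanishes if $j$ is far. If $j$ is near, it solves a Schr\"odinger equation with selfadjoint generator $Q_jH_{N'}Q_j$, zero initial datum and source $\sigma Q_jV_j\Pi_j\Phi^{N'}$. Hence, by \eqref{VPi} and \eqref{moments},
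\begin{equation}\label{Qj}
\|Q_j\Phi^{N'}(t)\|\le C\int_0^t\|V_j\Pi_j\Phi^{N'}\|\,dr\le C\int_0^t\frac{\jb{\ve r}^l\,dr}{\jb{ru-a_j}^{l}}\le C\jb{d_j}^{1-l}+C\ve^{l-\nu}.
\end{equation}
In the last step we have split the integral at $r=2|a_j|$. Since $d_j\le C/\ve$, the second claim follows from the first.

For the first we use Duhamel's formula. The vector $(H(t)-H_{N'}(t))\Phi^{N'}$ has three parts, and each has a time integral $O(\ve^\infty)$. For the kinetic part this follows from \eqref{moments} and $|\frac\ve2P^2-\kappa(\sqrt\ve P)|\le C(\sqrt\ve|P|)^l$, $l\ge2$. For the far atoms it follows from \eqref{Qj}, because $d_j>\ve^{-\delta}$ and $N\le C\ve^{-2}$. The terms $(1-\sigma)V_j\Phi^{N'}$ of the near atoms are present only for $t\le1$. There $|tu-a_j|\ge c_0/\ve-1$, so both $V_j\Pi_j\Phi^{N'}$ and $Q_j\Phi^{N'}$ are $O(\ve^\infty)$.
\end{proof}

\section{Estimate for large times}

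The errors in section 4 are small but not integrable on an infinite time interval, so a different argument is needed. We keep the notation of that section, with $k=N'$, and we may assume $\ve$ small. Given $J$, let $\widetilde U(t,s)$ be the propagator of
\[
\widetilde H(t)=Q_JH(t)Q_J+(1-Q_J)H(t)(1-Q_J).
\]
It commutes with $Q_J$. Since $H(t)-\widetilde H(t)=\sum_{j\in J}[[V_j,Q_J],Q_J]$, we have as in \eqref{VPi}
\begin{equation}\label{HH}
\|(H(t)-\widetilde H(t))\vp\|\le C\sum_j\|\jb{x+tu-a_j}^{-l}\vp\|.
\end{equation}

\begin{proposition}\label{late}
For every $n$ there is $\nu\ge2$ such that, with $T=\ve^{-\nu}$,
\[
\sup_{t\ge T}\|\Phi(t)-\widetilde U(t,T)\Phi(T)\|\le C\ve^n .
\]
\end{proposition}

\begin{proof}
Let $t\ge\ve^{-2}$, so that $t/2\le\tau\le t$. In this proof $O(\tau^{-l})$ denotes an operator of norm at most $C\ve^{-q}\tau^{-l}$, where $C$ and $q$ do not depend on $\nu$. We construct an almost increasing observable which confines $x$ to $|x|\le\tau/8$.

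\step{Step 1: the observable.} Put $\rho=1/20$. Let $\chi$ and $\chi_0$ be smooth nonincreasing functions of $|x|/\tau$, passing from $1$ to $0$ on $[\rho,2\rho]$ and on $[\frac18,\frac14]$ respectively. Define
\[
H^\flat=\frac\ve2P^2+K+\chi_0\sum_{j\le N'}V_j,\qquad \cK^\flat=H^\flat-B+C_0\ge\frac\ve2P^2+\frac12,\qquad\cR=(\ve\cK^\flat)^{-1}.
\]
As $B$ is infinitesimally $K$-bounded, $(1+P^2+K)\cR=O(1)$. Let $F$ be smooth and nondecreasing, passing from $0$ to $1$ on $[2\rho^{-2},4\rho^{-2}]$. We choose the profiles so that $(F^2)'=F_1^2$ and $(\chi^2)'=-\chi_1^2$ with $F_1,\chi_1$ smooth. We write $F$ for $F(\cR)$ and $F_1$ for $F_1(\cR)$, and set
\[
\cM(t)=F\chi^2F\,\Pi_{\rm far},\qquad\Pi_{\rm far}=\prod_{j>N'}\Pi_j .
\]
Clearly $0\le\cM\le1$.

Let $\psi$ be a $C_c^\infty$ function of $x/\tau$. From $[\cR,\psi]=-\frac{\ve^2}2\cR[P^2,\psi]\cR$ we get $(1+P^2+K)[\cR,\psi]=O(\tau^{-1})$ and $[[\cR,\psi],\psi]=O(\tau^{-2})$. To pass to functions of $\cR$ we use the following formula. If $\omega'(r)=\int\mu(\xi)e^{i\xi r}d\xi$ and $\partial$ is a commutator or a Heisenberg derivative, then
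\begin{equation}\label{four}
\partial\,\omega(\cR)=\int d\xi\,\mu(\xi)\int_0^1ds\;e^{is\xi\cR}(\partial\cR)\,e^{i(1-s)\xi\cR}.
\end{equation}
It gives
\begin{equation}\label{Fc}
\jb PF=O(1),\qquad\jb P[F,\psi]=O(\tau^{-1}),\qquad[[F,\psi],\psi]=O(\tau^{-2}).
\end{equation}
For the factor $\jb P$ one writes $F=\cR\,\omega(\cR)$ with $\omega(r)=F(r)/r$. Take $\psi$ equal to $1$ on the support of $\chi$ and to $0$ for $|x|\ge\tau/8$. Then
\begin{equation}\label{loc}
1_{|x|\ge\tau/8}\,F\chi=1_{|x|\ge\tau/8}\,[[F,\psi],\psi]\,\chi=O(\tau^{-2}).
\end{equation}

\step{Step 2: monotonicity.} Now let $D=\partial_t+i[H^\flat,\cdot\,]$. On the support of $\chi_0$ the right side of \eqref{sep} exceeds $\tau/8$. The computation \eqref{comm0} therefore gives $D\cK^\flat=-\cD+(\partial_t\chi_0)\sum_{j\le N'}V_j+O(\tau^{-2})$, that is
\[
D\cR=X+X'+O(\tau^{-2}),\qquad X=\ve\cR\cD\cR\ge0,\qquad X'=-\ve\cR(\partial_t\chi_0)\sum_{j\le N'}V_j\,\cR .
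\]
Both $X$ and $X'$ are $O(\tau^{-1})$, and their commutators with $\chi$ are $O(\tau^{-2})$. By \eqref{four}, $DF=O(\tau^{-1})$ and $[DF,\chi]=O(\tau^{-2})$. Hence
\begin{equation}\label{DM}
D(F\chi^2F)=\chi\,D(F^2)\,\chi+F\,D(\chi^2)\,F+O(\tau^{-2}).
\end{equation}

We compute the first term by \eqref{four}. The contribution of $X'$ is $O(\tau^{-2})$, because $\chi\,\partial_t\chi_0=0$ and so
\[
\chi e^{is\xi\cR}\cR\,\partial_t\chi_0=[\chi,e^{is\xi\cR}\cR]\,\partial_t\chi_0=\jb\xi\,O(\tau^{-2}).
\]
Next, using \eqref{sep} again, $[\cK^\flat,\cD]$ is a sum of products of at most three admissible fields with coefficients $O(\tau^{-2})$. Thus $[\cR,X]=-\ve^2\cR^2[\cK^\flat,\cD]\cR^2=O(\tau^{-2})$. The contribution of $X$ is then $\chi F_1XF_1\chi+O(\tau^{-2})$, and $\chi F_1XF_1\chi\ge0$.

For the second term in \eqref{DM}, note that $|x|/\tau\ge\rho$ on the support of $\chi_1$. Therefore
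\[
D(\chi^2)=\frac1\tau\,\chi_1\Big(\frac{|x|}\tau-\ve\Re\frac{x}{|x|}\cdot P\Big)\chi_1\ge\frac1{2\rho\tau}\,\chi_1(\rho^2-\ve^2P^2)\chi_1 .
\]
By \eqref{Fc} we may exchange $F$ and $\chi_1$ at a cost $O(\tau^{-2})$. Finally $F\ve^2P^2F\le2F\cR^{-1}F\le\rho^2F^2$. We have shown that $D(F\chi^2F)\ge O(\tau^{-2})$.

For $|x|\le\tau/8$ we have $\chi_0=1$ and $|x+tu-a_j|\ge\tau/2$ for all $j$. So \eqref{loc}, \eqref{VPi}, \eqref{HH} and $N\le C\ve^{-2}$ give
\[
(H(t)-H^\flat)\cM=O(\tau^{-2}),\qquad(H(t)-\widetilde H(t))\cM=O(\tau^{-2}).
\]
Consequently there are bounded operators $\mathcal G(t)\ge0$ with the following property. If each of $\vp_1,\vp_2$ evolves under either $H(t)$ or $\widetilde H(t)$, then
\begin{equation}\label{kato}
\frac d{dt}\jb{\vp_1,\cM\vp_2}=\jb{\vp_1,(\mathcal G+O(\tau^{-2}))\vp_2}.
\end{equation}

\step{Step 3: the state at time $T$.} Let $\vp_m=Z^m\Phi^{N'}$. By \eqref{extra} and \eqref{rem}, at $t=T$ we have
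\[
\|\cK^\flat\vp_m-\vp_{m+1}\|\le\|L\vp_m\|+\|(H^\flat-H_{N'})\vp_m\|\le C\ve^\nu .
\]
Taking $\nu$ an integer and iterating, $\|\vp_0-(\cK^\flat)^{-\nu}\vp_\nu\|\le C\ve^\nu$. Since $\cK^\flat\ge c/\ve$ on the range of $1-F$, it follows that $\|(1-F)\vp_0\|\le C\ve^\nu$. Also $\|(1-\chi^2)\vp_0\|\le C\ve^\nu$ by \eqref{rem}, and $\Pi_{\rm far}\vp_0=\vp_0$. With proposition \ref{true} we get $\|(1-\cM(T))\Phi(T)\|\le C\ve^\nu$.

\step{Step 4: conclusion.} Integrate \eqref{kato} with $\vp_1=\vp_2=\Phi$. For all $t\ge T$,
\[
\|(1-\cM(t))\Phi(t)\|^2+\int_T^t\jb{\Phi,\mathcal G\Phi}\,dr\le C\ve^{\nu-q},
\]
where we used $(1-\cM)^2\le1-\cM$. For any normalized solution $\vp$ of the $\widetilde H$ equation, \eqref{kato} gives $\int_T^\infty\jb{\vp,\mathcal G\vp}\,dr\le C$ if $\nu\ge q$. Apply \eqref{kato} once more, to the pair $\vp,\Phi$, and use the Schwarz inequality. We obtain
\[
|\jb{\vp(t),\Phi(t)}-\jb{\vp(T),\Phi(T)}|\le C\ve^{(\nu-q)/2}.
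\]
It remains to take the supremum over $\vp$ and to choose $\nu\ge q+2n+2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
We have $\frac12|a_j|\,|u-\hat a_j|\le d_j(u)\le C/\ve$. Propositions \ref{true} and \ref{late}, the latter with $J=\{j\}$, give
\begin{equation}\label{one}
\sup_{t\ge0}\|Q_j\Phi_u(t)\|\le C\jb{(u-\hat a_j)/\ve}^{-n}\qquad\text{for every }n.
\end{equation}
Choose $j,l\in J$ with $|\hat a_j-\hat a_l|=\vartheta_J$. The norm $\|Q_J\Phi_u\|$ is at most the smaller of $\|Q_j\Phi_u\|$ and $\|Q_l\Phi_u\|$, and the larger of $|u-\hat a_j|$ and $|u-\hat a_l|$ is at least $\vartheta_J/2$. Hence, by \eqref{dec},
\[
\|Q_J\Psi(t)\|\le\frac C\ve\jb{\vartheta_J/\ve}^{-n}\int_{S^2}du\,\jb{(u-\hat a_j)/\ve}^{-3}\le C\ve\jb{\vartheta_J/\ve}^{-n}.
\]
This proves \eqref{te1}.

Let $t_*=(1+\delta')\max|a_j|$. For $t_*\le t\le T$ we have $|tu-a_j|\ge ct\ge c'/\ve$. Then $(H(t)-\widetilde H(t))\Phi_u=O(\ve^\infty)$, by \eqref{HH} and propositions \ref{mom}, \ref{true}. Duhamel's formula and proposition \ref{late} give $\|\Phi_u(t)-\widetilde U(t,t_*)\Phi_u(t_*)\|\le C\ve^{n+1}$ for all $t\ge t_*$. In the original variables $\widetilde U$ is generated by $Q_JHQ_J+(1-Q_J)H(1-Q_J)$, which does not depend on $u$ and commutes with $Q_J$. Integrating over $u$ we obtain \eqref{frozen}.
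\end{proof}

\section{The aligned case}

In this section we assume (P). We use two standard facts on $h'$: the space $\cB$ is finite dimensional, and its elements belong to all Sobolev spaces and satisfy $|\beta(z)|+|\nabla\beta(z)|\le C\jb z^{-2}$ (see \cite{RS} and, for zero energy, \cite{JK}). Let $U_x(t,s)$ be the propagator of \eqref{ct}. The next lemma is proved in the appendix.

\begin{lemma}\label{AC}
For $\alpha$ in a dense subspace of $L^2(\R^3)$, $\beta\in\cB$ and $t\ge1$,
\begin{equation}\label{cook}
\|V(x+te-\cdot)e^{-ith}\alpha\|+\|\beta(\cdot-x-te)\|_{H^1(|y|<1)}\le C_{\alpha,\beta}\jb x^2t^{-3/2}.
\end{equation}
As $t\to+\infty$, the two terms in \eqref{I} become orthogonal and $U_x(0,t)I(t,x)$ converges strongly, locally uniformly in $x$. The limit $\Omega_x$ is unitary from $\cE$ onto $L^2(\R^3)$.
\end{lemma}

The solution $\phi_x$ exists by Cook's method, and $S(x)=\Omega_x^*\phi_x(0)$. As in \eqref{Qj},
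\[
\|A(x)\|\le\int\|\lambda V(x+te-\cdot)\zeta\|\,dt\le C\jb x^{-n}\qquad(x\in\R^2).
\]
From $\phi_{x+se}(t)=\phi_x(t+s)$ we get
\begin{equation}\label{cov}
S(x+se)=e^{-is\mathfrak h}S(x),\qquad\mathfrak h=h\oplus(h'+\tfrac12).
\end{equation}

Let $U^\ve$ be the propagator of \eqref{Ht} with $u=e$, and let $Q=Q_1\cdots Q_N$.

\begin{proposition}\label{chain}
Under the hypotheses of theorem \ref{T2}, for $\psi_\perp\in L^2(\R^2)$ and $\psi_3\in L^2(\R)$,
\[
\lim_{\ve\to0}\big\|Q\,U^\ve(\mb/\ve,0)\,\psi_\perp\otimes\psi_3\otimes\zeta^{\otimes N}\big\|=\|\psi_3\|\,\big\|\mathcal A\,e^{\frac i2\mb_1\Delta}\psi_\perp\big\| .
\]
\end{proposition}

\begin{proof}
It is enough to consider sequences $\ve\to0$ along which each $e^{iT_jh'}$ converges on $\cB$. Put $t_k^\pm=T_k\pm\ell$ for $1\le k\le N$, and $t_0^+=0$, $t_{N+1}^-=\mb/\ve$, $\mb_0=0$, $\mb_{N+1}=\mb$. We write $\approx$ when the norm of the difference vanishes as first $\ve\to0$ and then $\ell\to\infty$. For $\Theta\in L^2(\R^3;\cE^{\otimes k})$ define
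\[
(\cI_k(t)\Theta)(x)=\Big(\bigotimes_{j\le k}I(t-T_j,x-a_j^\perp)\Big)\Theta(x)\otimes\zeta^{\otimes(N-k)} .
\]
The space $\cE^{\otimes k}$ is a direct sum of channels, labelled by the set $\cC$ of indices for which the factor is $\cB$. We claim that
\begin{align}
U^\ve(t_k^+,t_k^-)\,\cI_{k-1}(t_k^-)\Theta&\approx\cI_k(t_k^+)\big(\Theta\otimes S(x-c_k)\big),\label{coll}\\
U^\ve(t_{k+1}^-,t_k^+)\,\cI_k(t_k^+)\Theta&\approx\cI_k(t_{k+1}^-)\,e^{-\frac i2(\mb_{k+1}-\mb_k)P^2}\cW_k\Theta.\label{flight}
\end{align}
Here $\cW_k$ is a unitary operator on $\cE^{\otimes k}$ which preserves the channels and acts only on the factors $\cB$. All the operators are uniformly bounded. So we may take for $\Theta$ the product of a Schwartz function $\psi(x)$, of vectors $\alpha_j$, $j\notin\cC$, as in \eqref{cook}, and of a vector in $\cB^{\otimes\cC}$.

\step{Step 1: a collision.} On $[t_k^-,t_k^+]$ the term $\ve P^2/2$ can be dropped with an error $C_\ell\,\ve$, by Duhamel's formula. At each $x$ the propagator is then the tensor product of the operators $U_{x-a_j^\perp}(t_k^+-T_j,t_k^--T_j)$. For $j<k$ both times tend to $+\infty$, and lemma \ref{AC} applies. For $j>k$ they tend to $-\infty$, and $\zeta$ is left invariant in the limit. For $j=k$ we have $U_x(\ell,-\ell)\zeta-I(\ell,x)S(x)\to0$ as $\ell\to\infty$. Dominated convergence in $x$ gives \eqref{coll}.

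\step{Step 2: the flight between two collisions.} For $j\in\cC$ make the Galilean transformation in \eqref{I}, with $t-T_j$ and $x-a_j^\perp$ in place of $t$ and $x$. Apart from the point interactions, the Hamiltonian of the $\alpha$-particle and the captured electrons becomes
\begin{equation}\label{cl}
h'_\cC+\frac\ve2(P-p_\cC)^2,\qquad h'_\cC=\sum_{j\in\cC}h'_j,\qquad p_\cC=-i\sum_{j\in\cC}\nabla_{z_j}.
\end{equation}
Let $\Pi_E$ be the eigenprojections of $h'_\cC$, whose ranges span $\cB^{\otimes\cC}$. Commuting $h'_\cC$ with $\sum z_j$, smoothly cut off at a radius tending to infinity, shows that $\Pi_Ep_\cC\Pi_E=0$. Put
\[
\Lambda=\tfrac12\sum_E\Pi_E\,p_\cC^2\,\Pi_E,\qquad\cW=\lim\prod_{j\in\cC}e^{iT_jh'_j}\quad\text{on }\cB^{\otimes\cC}.
\]
By linearity we may assume that the vector in $\cB^{\otimes\cC}$ is $\cW^*\beta$, with $h'_\cC\beta=E\beta$ and $\Lambda\beta=\mu\beta$. In $\cI_k(t)\Theta$ the captured electrons are then in the state $e^{-itE}\beta+o(1)$, uniformly in $t$.

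The vector $(\mu-\frac12p_\cC^2)\beta$ and the three components of $p_\cC\beta$ are orthogonal to $\ker(h'_\cC-E)$. Given $\eta>0$, we can therefore approximate them within $\eta$ by $(h'_\cC-E)\beta_l$, $l=0,1,2,3$, with $\beta_l\in C_c^\infty$. Put $s=\ve(t-t_k^+)$ and $\psi_s=e^{-isP^2/2}\psi$. By substitution, the function
\[
e^{-itE-is\mu}\Big(\psi_s\beta+\ve\psi_s\beta_0+\ve\sum_{l=1}^3(P_l\psi_s)\beta_l\Big)
\]
solves the Schr\"odinger equation of \eqref{cl} up to an error of norm $C\ve\eta+C_\eta\ve^2$.

Transform back, and multiply by a cutoff in each $y_j$, $j\in\cC$, which vanishes near the origin and equals $1$ for $|y_j|\ge1$. Take the tensor product with $e^{-i(t-T_j)h}\alpha_j$ for the other $j\le k$, and with $\zeta$ for $j>k$. This is an approximate solution for $H(t)$. By \eqref{cook} and \eqref{VPi}, the cutoffs and the potentials $V_j$, $j\notin\cC$, add an error at most
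\[
(C+C_\eta\ve)\sum_{j=1}^N|t-T_j|^{-3/2}.
\]
The integral of the total error over $[t_k^+,t_{k+1}^-]$ is at most $C\eta+C_\eta\ve+C\ell^{-1/2}$ for small $\ve$. Since $\eta$ is arbitrary, \eqref{flight} holds, with $\cW_k=\cW^*e^{-i(\mb_{k+1}-\mb_k)\Lambda}\cW$ in the channel $\cC$.

\step{Step 3: conclusion.} Composing \eqref{coll} and \eqref{flight}, the state at time $\mb/\ve$ is $\cI_N(\mb/\ve)\Theta+o(1)$ for an explicit $\Theta$. Let $\mathfrak q$ be the projection in $\cE$ on the orthogonal complement of $(\zeta,0)$. By the orthogonality in lemma \ref{AC}, $\|Q\,\cI_N(\mb/\ve)\Theta\|\to\|\mathfrak q^{\otimes N}\Theta\|$.

Now insert \eqref{cov}. The unitary factors $e^{-ix_3\mathfrak h}$, $e^{-isP_3^2/2}$ and $\cW_k$ commute with $\mathfrak q^{\otimes N}$. They also commute with the transverse propagators and with the later maps $\Theta\mapsto\Theta\otimes S(x_\perp-c_j)$, which create new tensor factors. They can thus be moved to the left, where they drop out of the norm. Since $\mathfrak qS=A$, what remains is the stated limit.
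\end{proof}

\begin{proof}[Proof of theorem \ref{T2}]
By \eqref{frozen} it suffices to take $t=\mb/\ve$. In \eqref{dec} write $u=(\ve\eta,\sqrt{1-\ve^2|\eta|^2})$ near $e$, with $\eta\in\R^2$. By \eqref{one}, the directions outside the cap $|\eta|\le r$ contribute $O(1/r)$ to $\ve^{-1}Q\Psi(t)$. On the cap $\ve^{-2}du\to d\eta$ and $(u-e)/\ve\to(\eta,0)$. So, in the frame moving with velocity $e$, the part of $\ve^{-1}\Psi_0$ coming from the cap converges in norm to $\psi_\perp^r\otimes\psi_3\otimes\zeta^{\otimes N}$, where
\[
\psi_\perp^r(x)=f(x)\int_{|\eta|\le r}d\eta\,e^{i\eta\cdot x}\quad(x\in\R^2),\qquad\|\psi_3\|^2=\frac{\gamma\sqrt\pi}{16\pi^{7/2}\gamma}=\frac1{16\pi^3}.
\]
We apply proposition \ref{chain} and let $r\to\infty$. Since
\[
|e^{\frac i2\mb_1\Delta}(fe^{i\eta\cdot})|(x)=|e^{\frac i2\mb_1\Delta}f|(x-\mb_1\eta),
\]
the functions $e^{\frac i2\mb_1\Delta}\psi^r_\perp$ are uniformly bounded. By Fourier inversion they converge pointwise to $\frac{2\pi}{i\mb_1}e^{i|x|^2/2\mb_1}$. As $\|A(\cdot)\|\in L^2(\R^2)$, dominated convergence gives \eqref{te2}.

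We turn to positivity. If $A(x)\ne0$ for almost every $x\in\R^2$, all the factors of $\mathcal A$ are injective and $\Sigma>0$. We have $\|A(x)\|^2=1-|s(x,\lambda)|^2$, where
\begin{align*}
s(x,\lambda)&=1-i\lambda\int dt\,\jb{\zeta,V(x+te-\cdot)\phi_x(t)},\\
\phi_x(t)&=\zeta-i\lambda\int_{-\infty}^tdr\,U_x(t,r)V(x+re-\cdot)\zeta .
\end{align*}
For $(x,\lambda)$ in a small complex neighbourhood of a real point, $\|U_x(t,r)\|$ grows at an arbitrarily small exponential rate, while $\|V(x+te-\cdot)\zeta\|$ decays at a fixed one. Hence $s$ is analytic, and $\|A(x)\|^2$ is real analytic in $(x,\lambda)\in\R^2\times\R$. Expanding $s$ to second order,
\[
\|A(x)\|^2=\lambda^2\Big\|\int dt\,e^{ith}(1-|\zeta\rangle\langle\zeta|)V(x+te-\cdot)\zeta\Big\|^2+O(\lambda^3).
\]

The generalized eigenfunctions $\varphi_k$ of $h$ are plane waves plus a radial function depending only on $|k|$ \cite{AGHH}. In this representation, and after a Fourier transform in $x$, the last integral is a nonzero multiple of
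\[
\widehat V(\xi)\,\jb{\varphi_k,e^{-i\xi\cdot y}\zeta},\qquad\xi=\big(\xi_\perp,-\tfrac12(|k|^2+\gamma^{-2})\big).
\]
The first factor is nonzero for almost every $(k,\xi_\perp)$, because $\widehat V$ is real analytic. The second is a nonzero multiple of $(\gamma^{-2}+|k+\xi|^2)^{-1}$ plus a function of $|k|$ and $|\xi|$. It is real analytic in $\xi_\perp$, and not rotation invariant if $k_\perp\ne0$, so it too is nonzero almost everywhere. Thus for some $x_0$ the analytic function $\lambda\mapsto\|A(x_0)\|^2$ is not identically zero. For $\lambda$ outside its discrete zero set, analyticity in $x$ gives $A(x)\ne0$ almost everywhere.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of lemma \ref{rough}]
(a) A cutoff vanishing near the origin maps $D(h)$ to $H^2$, and by interpolation $D(h^{1/2})$ to $H^1$. Since the $h_j$ commute, $|\vp|_1\le C\|\vp\|_1$ and $|\vp|_2\le C\|\vp\|_2$. If $\Gamma$ has length $l$, then $K\Gamma\vp=\Gamma K\vp+[K,\Gamma]\vp$, and $[K,\Gamma]$ is a sum of products of length at most $l+1$ with bounded coefficients. Induction on $l$ gives $\Gamma\vp\in D(K)$ and $\|\Gamma\vp\|_2\le C(\|\vp\|+|K\vp|_l)$. The computation is justified by difference quotients, since small translations preserve $D(h)$ on functions vanishing near the origin. This proves (a).

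(b), (c) The operator $H_k(t)-K$ is bounded, and so are all its time derivatives and its iterated commutators with $x$ and $P$. Near $t=0$ the function $\Phi^k$ is explicit, smooth in $t$ and Schwartz in $x$. By difference quotients, bounded approximations of the weights and Duhamel's formula, these properties persist for all $t$. The equation and (a) then give the regularity stated in (c).

The commutator $[L,x^\alpha P^\beta\partial_t^a]$ is a sum of terms of two kinds. Those coming from the potentials are bounded functions times $x^\alpha P^{\beta'}\partial_t^{a'}$, with $a'+|\beta'|<a+|\beta|$. Those coming from $\kappa$ are functions of $P$ bounded by $C\sqrt\ve$ times $x^{\alpha'}P^\beta\partial_t^a$, with $|\alpha'|<|\alpha|$. Duhamel's formula and induction on the degree give (b), and (c) for $l=0$. For general $l$, apply (a) to $\vp=x^\alpha P^\beta\partial_t^a\Phi^k$, using $K\vp=i\partial_t\vp-(H_k-K)\vp-L\vp$, and argue by induction on $l$.
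\end{proof}

\begin{proof}[Proof of lemma \ref{AC}]
On the orthogonal complement of the radial functions, $h$ equals $h^0=-\frac12\Delta+\frac1{2\gamma^2}$. Its radial generalized eigenfunctions are $|y|^{-1}\sin(k|y|+\theta(k))$, $k>0$, with $\theta$ smooth \cite{AGHH}. Consider the span of $\zeta$, of the Schwartz functions orthogonal to the radial ones, and of the superpositions of these eigenfunctions with amplitudes in $C_c^\infty(0,\infty)$. This space is dense. For $\alpha$ in it, the free dispersive estimates in dimensions three and one give
\[
|e^{-ith}\alpha(y)|\le Ct^{-3/2}\qquad(|y|\ge t/2,\ t\ge1).
\]
Together with the decay of $V$ and $\beta$, this proves \eqref{cook} and the asymptotic orthogonality. Cook's method, with the second term of \eqref{I} cut off near $y=0$, shows that $\Omega_x$ exists and is an isometry.

For surjectivity we use the method of \cite{Gr}, \cite{DG}. The range of $\Omega_x$ is closed, so it suffices to show that it contains $D(h)$. Let $\phi(t)=U_x(t,0)\phi(0)$ with $\phi(0)\in D(h)$, and let $U'$ be the propagator of $h^0+\lambda V(x+te-y)$. Define $s,\pi,B,\cD$ as in \eqref{Bij}, for one electron, with $w_i$ replaced by $e$ and $\tau=t$. As $x$ is fixed, the error terms in \eqref{comm0} are bounded by $Ct^{-2}$. The energy estimate with $m=n=0$ gives
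\begin{equation}\label{prop}
\sup_{t\ge1}\|\vp(t)\|_1^2+\int_1^\infty\jb{\vp,\cD\vp}\,dt\le C\|\vp(0)\|_1^2
\end{equation}
for each of the three evolutions $U_x$, $U'$, $e^{-ith}$, with $\|\cdot\|_1$ the corresponding form norm.

Let $g_1$ be smooth, equal to $0$ for $s\le0.3$ and to $1$ for $s\ge0.4$, and put $B'=g_1(s)+\Re(g_1'(s)\pi)$. Formula \eqref{D0} holds for $g_1$, and $|g_1'|+|g_1''|\le Cg''$. Hence, for $\vp(t)=e^{-ith}\alpha$ with $\alpha\in D(h)$,
\[
\Big|\frac d{dt}\jb{\vp,(1-B')\phi}\Big|\le C\jb{\vp,\cD\vp}^{1/2}\jb{\phi,\cD\phi}^{1/2}+Ct^{-2}\|\alpha\|_1 .
\]
The same bound holds for $\frac d{dt}\jb{\vp,B'\phi}$ when $\vp(t)=U'(t,0)\alpha$ with $\alpha\in H^2$, because $B'$ vanishes near $y=0$. By \eqref{prop}, $e^{ith}(1-B')\phi(t)$ and $U'(0,t)B'\phi(t)$ converge in the norms dual to the form norms.

Also by \eqref{prop}, $\int_1^\infty t^{-1}\|(B'-g_1)\phi\|^2dt<\infty$. So $(B'-g_1)\phi(t_n)\to0$ along a sequence $t_n\to\infty$. The vectors $e^{it_nh}(1-g_1)\phi(t_n)$ and $U'(0,t_n)g_1\phi(t_n)$ are bounded in the form norms and converge in the dual norms. Therefore they converge in $L^2$, and
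\[
\phi(t_n)=e^{-it_nh}\alpha_1+U'(t_n,0)\alpha_2+o(1)
\]
for some $\alpha_1,\alpha_2\in L^2$.

Now $U'$ is the Galilean transform of $e^{-ith'}$, so the bound part of $\alpha_2$ produces the second term of \eqref{I}. For a Schwartz potential, every state orthogonal to the eigenfunctions is asymptotically free \cite{RS}. The remaining part is therefore asymptotic to some $e^{-ith^0}\alpha_3$. This in turn is asymptotic to some $e^{-ith}\alpha_4$, since the resolvents of $h$ and $h^0$ differ by a rank one operator and so the wave operators exist. Thus $\phi(t_n)=I(t_n,x)(\alpha,\beta)+o(1)$ for some $(\alpha,\beta)\in\cE$, and $\phi(0)=\Omega_x(\alpha,\beta)$.
\end{proof}

\end{document}
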